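\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumptions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pd}{\mathcal P_2(\mathbb R^d)}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M_2}
\newcommand{\sC}{\mathscr C}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\title[Sharp vanishing viscosity rates in the Wasserstein space]{Sharp Vanishing Viscosity Rates for Hamilton--Jacobi Equations in the Wasserstein Space}
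\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two results on Hamilton--Jacobi equations in the Wasserstein space with idiosyncratic noise of intensity $\eps$. First, for $W_2$-Lipschitz data and possibly nonconvex Hamiltonians, we show that the equation is well posed for every $\eps\ge0$ and that its solutions converge at rate $\sqrt\eps$. No boundedness, $W_1$-Lipschitz regularity or weak continuity is required. Second, we determine the optimal rate for convex Hamiltonians in terms of their degree of convexity and their regularity. Under uniform convexity the rate is $\eps^{2/3}$. If the Hamiltonian is also semiconvex in the state and the measure, with bounded mixed derivatives, the error is at most $\frac d\theta\eps\log\frac1\eps+O(\eps)$, where $\theta$ is the convexity constant. Examples show that all exponents, and the constant $d/\theta$, are sharp.
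\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T>0$, $H:\R^d\times\R^d\times\Pd\to\R$ and $\cG:\Pd\to\R$. For $\eps\ge0$ we consider, in $[0,T)\times\Pd$, the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
-\partial_tU(t,\mu)-\eps\int_{\R^d}\mathrm{tr}\big[\nabla\partial_\mu U(t,\mu,x)\big]d\mu(x)+\int_{\R^d}H\big(x,\partial_\mu U(t,\mu,x),\mu\big)d\mu(x)=0,
\end{equation}
with terminal condition $U(T,\cdot)=\cG$. For $\eps>0$ the equation is semilinear and describes a population subject to idiosyncratic noise. For $\eps=0$ it is of first order. We denote its viscosity solution by $U^\eps$, and ask how fast $U^\eps$ converges to $U^0$.

Ceccherini Silberstein and Tonon \cite[Theorem 5.1]{CST} proved that $|U^\eps-U^0|\le C\sqrt\eps$. Their theorem presupposes that both solutions exist and are bounded, that $U^\eps$ is $W_1$-Lipschitz, and that $U^0$ is $W_2$-Lipschitz and weakly continuous. They single out weak continuity as the main restriction, and they ask whether convexity of $H$ improves the rate \cite[Remark 5.4]{CST}. In this paper we remove these hypotheses on the solutions and answer the question.

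\subsection{Overview of the literature}
Three lines of work are relevant here.
\begin{itemize}
\item \emph{Viscosity solutions in the Wasserstein space.} Bertucci \cite{Ber} based a first-order theory on the superdifferentiability of $W_2^2$. Daudin and Seeger \cite{DS} treated idiosyncratic noise by an entropy penalization. They proved comparison among bounded $W_1$-Lipschitz functions, and existence for a class of convex Hamiltonians. Existence for nonconvex Hamiltonians on the torus is due to Daudin, Jackson and Seeger \cite{DJS}. We use the framework of \cite{CST}, which unifies \cite{Ber} and \cite{DS}. An earlier, probabilistic approach to the vanishing viscosity limit is \cite{Tan}.

\item \emph{Perturbed optimization.} Since $\Pd$ is not locally compact, doubling of variables need not produce a maximum point. Bertucci and Lions \cite{BL} recently overcame this for first-order equations by a nonlinear Stegall lemma. We use instead the Borwein--Preiss principle, which was applied to uniqueness in the Wasserstein space in \cite{CGKPR}.

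\item \emph{Rates in finite dimension.} The rate $\sqrt\eps$ goes back to \cite{Fle,CL}. The rate $\eps\log(1/\eps)$ was obtained for quadratic Hamiltonians in \cite{QSTY,CD1}, and with the sharp leading constant in \cite{LTY}. For uniformly convex Hamiltonians it was proved by Chaintron and Daudin \cite{CD2} for semiconcave terminal data, and by Cirant and Goffi \cite{CG} for Lipschitz terminal data, with a constant that blows up near $T$. See also \cite{Qi}. These three papers require second-order bounds in $x$ on the Hamiltonian. For superquadratic Hamiltonians and semiconcave data, \cite{CG} gives exponents in $(1/2,1)$ and leaves the optimal one open.
\end{itemize}

\subsection{Main results and contributions}
The hypotheses are stated in Section \ref{s:setup}. Assumptions \ref{A} consist of the Lipschitz condition on $H$ used in \cite{CST}, with constant $C_H$, and of a $W_2$-Lipschitz condition on $\cG$, with constant $L_\cG$. Set
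\begin{equation}\label{Lt}
L(t):=e^{6C_H(T-t)}\big(L_\cG^2+2C_H(T-t)\big)^{1/2}.
\end{equation}

\medskip\noindent(1) \textbf{The rate $\sqrt\eps$ under hypotheses on the data only.}

\smallskip\noindent\textbf{Theorem \ref{T1}.} \emph{Under Assumptions \ref{A}, for each $\eps\ge0$ there is a unique viscosity solution $U^\eps$ in the class $\sC$ of Definition \ref{class}, and}
\[
|U^\eps(t,\mu)-U^0(t,\mu)|\le L(t)\sqrt{2d\eps(T-t)}.
\]
The class $\sC$ contains the solutions considered in \cite[Theorem 5.1]{CST}.

\medskip\noindent(2) \textbf{The convex case.} Assumptions \ref{B} involve an exponent of convexity $q\ge2$, with constant $\theta$, and an exponent $\beta\in[1,2]$ of one-sided regularity in $(x,\mu)$. The value $q=2$ means uniform convexity, and $\beta=1$ requires no additional regularity. Let $m=q/(q-1)$. There is no loss in assuming $\beta\le m$.

\smallskip\noindent\textbf{Theorem \ref{T2}.} \emph{Under Assumptions \ref{A} and \ref{B}, with $1\le\beta\le m$, for all $\eps\in(0,1]$}
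\[
\sup_{[0,T]\times\Pd}|U^\eps-U^0|\le\frac d\theta\,\eps\log\frac1\eps+C\eps^{\frac{m\beta}{m+\beta}}.
\]
The power dominates unless $m=\beta=2$. In particular, adding only uniform convexity to the hypotheses of \cite{CST} improves $\sqrt\eps$ to $\eps^{2/3}$. The terminal datum is merely Lipschitz throughout.

\medskip\noindent(3) \textbf{Optimality.} Theorem \ref{T3} shows that the exponent is optimal for every pair $(q,\beta)$. When $m=\beta=2$, the leading term $\frac d\theta\eps\log\frac1\eps$ is attained with both signs. The constant in (1) is optimal for $H=0$. To our knowledge, the sharp power rates, and the sharp constant for general uniformly convex Hamiltonians, are new even in finite dimension.

\medskip
The idea behind (2) is easiest to see in $\R^d$, for a $\theta$-convex $H=H(p)$. Let $u$ solve the equation with viscosity $\eps_1$, and set $w(t,y)=\E\,u(t,y+\sigma(t)Z)$, where $Z$ is a standard Gaussian vector. With $P=\nabla u(t,y+\sigma Z)$, a formal computation gives
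\[
-\partial_tw-\eps_2\Delta w+H(\nabla w)=a\,\E[P\cdot Z]+H(\E P)-\E H(P),\qquad a=\frac{\eps_1-\eps_2}\sigma-\sigma'.
\]
The right-hand side is at most $|a|\sqrt{d\operatorname{Var}P}-\frac\theta2\operatorname{Var}P\le da^2/(2\theta)$, whatever the regularity of $u$. It then remains to choose $\sigma$. Mollifying subsolutions of convex equations is a classical device, see \cite{Kry}, and time weights that vanish at an endpoint appear in the adjoint estimates of \cite{CG,Qi}. The point here is that the gap in Jensen's inequality pays for the viscosity.

In $\Pd$ we cannot mollify the solution. We put the convolution in the penalization instead, and double variables with $W_2^2(\mu,\nu^{\sigma(t)})$, where $\nu^\sigma$ is a Gaussian smoothing of $\nu$. Displacement convexity of the entropy then carries the viscous term from $\mu$ to $\nu^{\sigma}$.

\subsection{Structure of the paper}
Section \ref{s:setup} contains the notation, the hypotheses and the notion of solution. Existence is proved in Section \ref{s:ex}. Section \ref{s:lem} contains the estimates, including the doubling argument. The rates are proved in Section \ref{s:vv}, and their optimality in Section \ref{s:opt}.

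\section{The Wasserstein space and the notion of solution}\label{s:setup}

\subsection{Notation}
Random variables are $\R^d$-valued and square integrable. We write $[X]$ for the law of $X$, $\ip XY=\E[X\cdot Y]$ and $\|X\|=\ip XX^{1/2}$. We also set $\cM(\mu)=\int|x|^2d\mu$. We enlarge the probability space when needed and use the gluing lemma \cite[Section 5.3]{AGS}: two countable families of random variables having subfamilies with the same law can be realized on one space so that these subfamilies coincide.

A pair $(X,Y)$ is \emph{optimal} if $\|X-Y\|=W_2([X],[Y])$. This holds if and only if its law is concentrated on a cyclically monotone set \cite[Theorem 6.1.4]{AGS}. The letter $Z$ denotes a standard Gaussian vector. For $\sigma\ge0$ we set $\mu^\sigma:=[X+\sigma Z]$, where $[X]=\mu$ and $Z$ is independent of $X$. Clearly
\[
W_2(\mu^\sigma,\nu^{\varsigma})\le W_2(\mu,\nu)+\sqrt d\,|\sigma-\varsigma|.
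\]

\subsection{Tangent spaces and differentials}
We recall the definitions of \cite[Section 2]{CST} in terms of random variables. The geometric tangent space $\Tan^K_\mu$ is the closure, for the fibered distance of \cite[Section 12.4]{AGS}, of the set of laws $[X,P]$ such that $[X]=\mu$ and $(X,X+hP)$ is optimal for some $h>0$. It is invariant under $P\mapsto-P$ \cite[Proposition 4.29]{Gig}. Let $\Tan^M_\mu$ be the closure of $\{\nabla\phi:\phi\in C_c^\infty(\R^d)\}$ in $L^2_\mu$. If $\mu$ is absolutely continuous, the elements of $\Tan^K_\mu$ are exactly the laws $[X,p(X)]$ with $p\in\Tan^M_\mu$ \cite[Theorems 8.5.1 and 12.4.4]{AGS}.

Let $F:[0,T]\times\Pd\to[-\infty,\infty)$ be finite at $(t,\mu)$. We write $(r,P)\in\partial^+F(t,\mu)$ if $[X,P]\in\Tan^K_\mu$ and
\begin{equation}\label{super}
F(s,[X+\Xi])\le F(t,\mu)+r(s-t)+\ip P\Xi+o(|s-t|+\|\Xi\|),
\end{equation}
uniformly over all couplings of $(X,P)$ with a variable $\Xi$. This is a property of $r$ and of the law $[X,P]$. We set $\partial^-F=-\partial^+(-F)$.

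\subsection{Entropy and Fisher information}
Let $\cE(\mu)=\int\log\mu\,d\mu$ and $\cI(\mu)=\int|\nabla\log\mu|^2d\mu$, with the usual convention that they equal $+\infty$ outside their domains. We use the following standard facts; see \cite[Sections 9.3, 10.1, 10.4 and 11.2]{AGS} and \cite[Section 2.1]{DS}.
\begin{itemize}
\item[(E1)] $\cE$ is lower semicontinuous, finite on a dense set, and $\cE+\pi\cM\ge0$.
\item[(E2)] The descending slope of $\cE$ at $\mu$ is $\cI(\mu)^{1/2}$. If it is finite, then $\nabla\log\mu\in\Tan_\mu^M$, and for each optimal pair $(X,Y)$ with $[X]=\mu$,
\[
\cE([Y])\ge\cE(\mu)+\ip{\nabla\log\mu(X)}{Y-X}.
\]
\item[(E3)] The heat flow is the gradient flow of $\cE$. In particular, for $\sigma>0$,
\[
W_2(\mu^\sigma,\mu)\le\tfrac12\sigma^2\,\cI(\mu)^{1/2},\qquad\cE(\nu^\sigma)\le\cE(\mu)+\sigma^{-2}W_2^2(\mu,\nu).
\]
\end{itemize}
If $\cI(\mu)<\infty$ and $f$ is a Lipschitz vector field, a cutoff argument gives
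\begin{equation}\label{ibp}
\int\nabla\log\mu\cdot f\,d\mu=-\int\operatorname{div}f\,d\mu.
\end{equation}

The first bound in the next lemma is the one of \cite[Lemma 4.1]{CST}. We include the proof because \eqref{dir} is needed later.

\begin{lem}\label{gradbound}
Let $V(t,\cdot)$ be $L'$-Lipschitz, $\cI(\mu)<\infty$, $\delta>0$ and $(r,P)\in\partial^+(V-\delta\cE)(t,\mu)$. Then $\|P+\delta\nabla\log\mu(X)\|\le L'$. Moreover, for $\phi\in C_c^\infty$ and $h\to0$,
\begin{equation}\label{dir}
V(t,[X+h\nabla\phi(X)])\le V(t,\mu)+h\ip{P+\delta\nabla\log\mu(X)}{\nabla\phi(X)}+o(h).
\end{equation}
\end{lem}
\begin{proof}
By the change of variables formula and \eqref{ibp},
\[
\cE([X+h\nabla\phi(X)])-\cE(\mu)=-\E\log\det(I+hD^2\phi(X))=h\ip{\nabla\log\mu(X)}{\nabla\phi(X)}+O(h^2).
\]
So \eqref{dir} follows from \eqref{super}. Hence $|\ip{P+\delta\nabla\log\mu(X)}{\nabla\phi(X)}|\le L'\|\nabla\phi(X)\|$. The bound follows because $P+\delta\nabla\log\mu(X)$ is induced by an element of $\Tan^M_\mu$.
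\end{proof}

\subsection{Main hypotheses}
The following assumptions are in force throughout the paper.

\begin{assumption}\label{A}
The function $\cG$ is $L_\cG$-Lipschitz for $W_2$, and there is $C_H>0$ such that
\[
|H(x,p,\mu)-H(x',p',\mu')|\le C_H(1+|p|+|p'|)\big(|x-x'|+|p-p'|+W_2(\mu,\mu')\big).
\]
\end{assumption}

The relaxed Hamiltonian $\cH(X,P):=\E\,H(X,P,[X])$ then satisfies
\begin{equation}\label{Hlip}
|\cH(X,P)-\cH(Y,Q)|\le C_H(1+\|P\|+\|Q\|)\big(2\|X-Y\|+\|P-Q\|\big).
\end{equation}
The next assumptions are used only where stated.

\begin{assumption}\label{B}
There are $q\ge2$, $\theta>0$ and $\beta\in[1,2]$ with the following properties.
\begin{itemize}
\item[(a)] $H$ is convex in $p$, and for all $\zeta\in\partial_pH(x,p,\mu)$ and $k\in\R^d$,
\[
H(x,p+k,\mu)\ge H(x,p,\mu)+\zeta\cdot k+\omega(|k|),\qquad\omega(r):=\tfrac\theta2r^2\min(1,r)^{q-2}.
\]
\item[(b)] If $\beta>1$, there is $C_R$ such that, for all values of the variables,
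\begin{gather}
H(x+z,p,\mu)+H(x-z,p,\mu)-2H(x,p,\mu)\ge-2C_R(1+|p|)|z|^\beta,\label{R1}\\
H(x,p,\mu^\sigma)-H(x,p,\mu)\ge-C_R(1+|p|)\sigma^\beta,\label{R2}\\
|H(x+z,p+k,\mu)-H(x+z,p,\mu)-H(x,p+k,\mu)+H(x,p,\mu)|\le C_R|z||k|.\label{R3}
\end{gather}
\end{itemize}
We write $m:=q/(q-1)\in(1,2]$.
\end{assumption}

By Assumptions \ref{A}, condition (b) for one value of $\beta$ implies it for all smaller values. Since $[X+\sigma Z]=[X-\sigma Z]$, inequality \eqref{R2} holds whenever $X\mapsto H(x,p,[X])$ satisfies the analogue of \eqref{R1} in $L^2$.

A typical example is $H=H_0(p)+b(x,\mu)\cdot p-f(x,\mu)$, where $\theta I\le D^2H_0\le CI$, $b$ is bounded and Lipschitz, and $f$ is Lipschitz. Here $q=2$ and $\beta=1$. One can take $\beta=2$ if, in addition, $b(x,[X])$ is $C^{1,1}$ and $f(x,[X])$ is semiconcave in $(x,X)$.

\subsection{Definition of viscosity solutions}

\begin{defn}\label{class}
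$\sC$ is the class of functions $V:[0,T]\times\Pd\to\R$ that are uniformly continuous on bounded sets, satisfy $|V(t,\mu)|\le C(1+\cM(\mu)^{1/2})$ for some $C$, and are locally $W_2$-Lipschitz in $\mu$ for each $t$.
\end{defn}

Closed $W_2$-balls are compact for $W_1$, and on them $W_1$-convergence coincides with narrow convergence. Hence $\sC$ contains the continuous functions that are $W_1$-Lipschitz in $\mu$, uniformly in $t$. It also contains the jointly weakly continuous functions that are $W_2$-Lipschitz in $\mu$, uniformly in $t$. These are the two classes used in \cite[Theorem 5.1]{CST}.

\begin{defn}[See \cite{CST,DS}]\label{sol}
Let $V\in\sC$. If $\eps=0$, $V$ is a \emph{subsolution} of \eqref{HJ} when
\[
-r+\cH(X,P)\le0\qquad\text{for all }t<T,\ \mu\in\Pd,\ (r,P)\in\partial^+V(t,\mu).
\]
If $\eps>0$, $V$ is a \emph{subsolution} when there are $K,\delta_*>0$ such that
\begin{equation}\label{subsol}
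-r+\eps\ip{\nabla\log\mu(X)}P+\cH(X,P)\le K\delta
\end{equation}
whenever $0<\delta\le\delta_*$, $t<T$, $\cI(\mu)<\infty$ and $(r,P)\in\partial^+(V-\delta\cE)(t,\mu)$.

\emph{Supersolutions} are defined by the opposite inequalities, with $\partial^-V$, $\partial^-(V+\delta\cE)$ and $-K\delta$. A \emph{viscosity solution} is both a subsolution and a supersolution.
\end{defn}

\begin{rmk}
We test only for $t<T$ and small $\delta$, so every solution in the sense of \cite{CST,DS} that lies in $\sC$ is a solution in our sense. The restriction on $\delta$ is needed for quadratic Hamiltonians. Indeed, for $H=|p|^2/2$ and $V=0$, the left-hand side of \eqref{subsol} is $\delta(\delta/2-\eps)\cI(\mu)$.
\end{rmk}

\section{Existence}\label{s:ex}

\begin{prop}\label{existence}
For every $\eps\ge0$, equation \eqref{HJ} has a viscosity solution $U\in\sC$ with $U(T,\cdot)=\cG$.
\end{prop}

We construct $U$ as the limit of the values of discrete games. The min--max representation of the Hamiltonian is that of Evans and Souganidis \cite{ES}. The convergence proof adapts the extremal shift argument of Krasovskii and Subbotin \cite{KS}.

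Fix $\eps\ge0$, and set $L:=L(0)$, $R:=5L+1$ and $M:=C_H(1+2R)$. Define
\[
\cH_R(X,P):=\cH\big(X,\min(1,R/\|P\|)P\big).
\]
Projection onto a ball of $L^2$ is $1$-Lipschitz. Hence $\cH_R$ satisfies \eqref{Hlip}, and also
\begin{equation}\label{HR}
|\cH_R(X,P)-\cH_R(Y,Q)|\le M\big(2\|X-Y\|+\|P-Q\|\big).
\end{equation}

\begin{defn}
An \emph{$h$-move} from $(X,P)$ is a pair $(A,Z)$, coupled with $(X,P)$, such that $\|A\|\le M$, $Z$ is independent of $(X,P)$, and $X':=X+hA+\sqrt{2\eps h}\,Z$ satisfies
\begin{equation}\label{entmove}
\cE([X'])\le\cE([X])+hM^2/(2\eps)\qquad\text{if }\eps>0.
\end{equation}
We do not require $A$ and $Z$ to be independent. The \emph{defect} of the move for a function $V$ at time $t$ is
\[
V(t,[X])-V(t+h,[X'])+h\ip AP+h\cH_R(X,P).
\]
We say that $V$ is \emph{$\kappa$-stable from $t$ to $t+h$} if from every $(X,P)$ there is an $h$-move with defect at most $h\kappa$, and an $h$-move with defect at least $-h\kappa$.
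\end{defn}

\subsection{The discrete game}
Let $\tau=T2^{-n}$. On the grid $\{0,\tau,\dots,T\}$ define $U_n(T,\cdot)=\cG$ and
\[
U_n(t,\mu)=\inf_{(X,Q)}\ \sup_{\|A\|\le M}\Big\{U_n\big(t+\tau,[X+\tau A+\sqrt{2\eps\tau}\,Z]\big)-\tau\ip AQ-\tau\cH_R(X,Q)\Big\}.
\]
The infimum is over all pairs with $[X]=\mu$, the supremum is over all $A$ coupled with $(X,Q)$, and $Z$ is independent of $(X,Q,A)$.

\begin{lem}\label{stable}
$U_n$ is finite. For grid times $t<t+h$, it is $\varpi(h)$-stable from $t$ to $t+h$, where
\[
\varpi(h):=h+2M\big(Mh+\sqrt{2d\eps h}\big).
\]
\end{lem}
\begin{proof}
Given $(X,P,Q)$, let $A=M(P-Q)/\|P-Q\|$, or $A=0$ if $P=Q$. By \eqref{HR},
\begin{equation}\label{resp}
-\ip AQ-\cH_R(X,Q)\ge-\ip AP-\cH_R(X,P).
\end{equation}
We bound $U_n$ from above by choosing $Q=0$, and from below by \eqref{resp} with $P=0$. By backward induction, $U_n(t,\cdot)$ is bounded on bounded sets.

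Fix $(X,P)$ and $\eta>0$. Choosing $Q=P$ and an almost optimal $A$ gives a $\tau$-move with defect at most $\eta$. Choosing an almost optimal $(X,Q)$, gluing it to $(X,P)$ and using \eqref{resp} gives a $\tau$-move with defect at least $-\eta$. In both cases $Z$ is independent of $(X,P,A)$. So \eqref{entmove} follows from (E3), applied with $\nu=[X+\tau A]$ and $\sigma^2=2\eps\tau$.

Let $h=N\tau$ and $\eta=h^2/N$. Fix one of the two signs and iterate, keeping $P$ fixed:
\[
X_0=X,\qquad X_{j+1}=X_j+\tau A_j+\sqrt{2\eps\tau}\,Z_j.
\]
Here $A_j$ is the choice above for $(X_j,P)$ at time $t+j\tau$, glued to the previous variables, and $Z_j$ is independent of $A_j$ and of all previous variables. Then $A=N^{-1}\sum A_j$ and $Z=N^{-1/2}\sum Z_j$ form an $h$-move with $X'=X_N$.

Since $\|X_j-X\|\le Mh+\sqrt{2d\eps h}$, \eqref{HR} shows that its defect differs from the sum of the $N$ one-step defects by at most $2Mh(Mh+\sqrt{2d\eps h})$.
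\end{proof}

\subsection{Convergence of the values}
For $\alpha>0$ we set, here and in the rest of the paper,
\begin{equation}\label{lambda}
\lambda(t):=\alpha^{-1}e^{12C_H(T-t)}.
\end{equation}
We call \emph{dyadic} the numbers $jT2^{-n}$.

\begin{lem}\label{limit}
There is $U\in\sC$, $L$-Lipschitz in $\mu$, such that $U_n(t,\cdot)\to U(t,\cdot)$ uniformly for each dyadic $t\in[0,T]$. For every $t<T$ and every dyadic $h\in(0,T-t)$, $U$ is $(\varpi(h)+2h)$-stable from $t$ to $t+h$.
\end{lem}
\begin{proof}
Let $h=T2^{-k}$ and $n,n'\ge k$. We claim that for $t\in\{0,h,\dots,T\}$,
\begin{equation}\label{cauchy}
U_n(t,\mu)-U_{n'}(t,\nu)\le\frac{\lambda(t)}2W_2^2(\mu,\nu)+\frac{\alpha L_\cG^2}2+(T-t)\big(\alpha C_H+2\lambda(0)M^2h+2\varpi(h)\big).
\end{equation}
This is clear for $t=T$. Assume it at time $t+h$, and denote by $c$ the sum of the last two terms at that time. Let $(X,Y)$ be optimal for $(\mu,\nu)$, and set $D=\|X-Y\|$, $\lambda_+=\lambda(t+h)$ and $P=\lambda_+(X-Y)$.

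Take a move $(A,Z)$ from $(X,P)$ with defect at most $h\varpi(h)$ for $U_n$. Take a move $(B,Z')$ from $(Y,P)$ with defect at least $-h\varpi(h)$ for $U_{n'}$. Each of $(X,P)$ and $(Y,P)$ determines $(X,Y)$, so $[X,Y,Z]=[X,Y,Z']$. By gluing we may assume $Z=Z'$. Then
\begin{align*}
U_n(t,\mu)-U_{n'}(t,\nu)&\le\tfrac{\lambda_+}2\|X-Y+h(A-B)\|^2+c-h\ip{A-B}P\\
&\qquad+h\big(\cH_R(Y,P)-\cH_R(X,P)\big)+2h\varpi(h)\\
&\le\tfrac{\lambda_+}2D^2+c+2\lambda(0)M^2h^2+2hC_H(1+2\lambda_+D)D+2h\varpi(h).
\end{align*}
Since $2D\le\lambda_+D^2+\alpha$ and $\lambda_+(1+10C_Hh)\le\lambda(t)$, the claim follows.

Taking $\mu=\nu$ and $\alpha=\sqrt h$ in \eqref{cauchy} shows that $U_n(t,\cdot)$ is uniformly Cauchy for each dyadic $t$. Call the limit $U(t,\cdot)$. Letting $n,n'\to\infty$ and $k\to\infty$ in \eqref{cauchy}, and then optimizing in $\alpha$, shows that $U(t,\cdot)$ is $L$-Lipschitz.

By uniform convergence, $U$ is $(\varpi(h)+h)$-stable between any two dyadic times $t<t+h$. With $P=0$ this gives
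\[
|U(t,\mu)-U(t+h,\mu)|\le L\big(Mh+\sqrt{2d\eps h}\big)+h|\cH(X,0)|+h(\varpi(h)+h).
\]
Since $|\cH(X,0)|\le|H(0,0,\delta_0)|+2C_H\|X\|$, the function $U$ extends to an element of $\sC$. Finally, the endpoints $[X']$ of all $h$-moves from $(X,P)$ lie in a bounded set. So the last assertion follows by approximating $t$ by dyadic times.
\end{proof}

\subsection{Proof of Proposition \ref{existence}}
In this proof $h\to0$ along dyadic values.

\subsubsection{Subsolution property for $\eps=0$}
Let $(r,P)\in\partial^+U(t,\mu)$. Taking $\Xi=-hP$ in \eqref{super} gives $\|P\|\le L\le R$. Take $h$-moves from $(X,P)$ with defect at most $o(h)$, and use \eqref{super} with $\Xi=hA$. We get
\[
h\cH(X,P)\le U(t+h,[X+hA])-U(t,\mu)-h\ip AP+o(h)\le rh+o(h).
\]

\subsubsection{Subsolution property for $\eps>0$}
Let $\cI(\mu)<\infty$ and $(r,P)\in\partial^+(U-\delta\cE)(t,\mu)$. Write $\xi=\nabla\log\mu(X)$ and $j=\delta\|\xi\|$. By Lemma \ref{gradbound}, $\|P+\delta\xi\|\le L$. By (E3), every $h$-move satisfies
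\begin{equation}\label{dist}
W_2([X'],\mu)\le h(M+\eps\|\xi\|).
\end{equation}

\step{Case $j\le4L+1$.} Then $\|P\|\le R$. Take $h$-moves from $(X,P)$ with defect at most $o(h)$. Choose $\Xi$ so that $(X,X+\Xi)$ is optimal for $(\mu,[X'])$. By \eqref{dist}, $\|\Xi\|=O(h)$. For $\phi\in C_c^\infty$, Taylor's formula and \eqref{ibp} give
\[
\ip{\nabla\phi(X)}\Xi+O(h^2)=\E[\phi(X')-\phi(X)]=h\ip{\nabla\phi(X)}{A-\eps\xi}+O(h^{3/2}).
\]
The variables $\Xi/h-A+\eps\xi$ are bounded in $L^2$, and $P$ is an $L^2$ limit of variables $\nabla\phi(X)$. Hence
\[
\ip P\Xi=h\ip PA-\eps h\ip\xi P+o(h).
\]
The bound on the defect, \eqref{super} and \eqref{entmove} now yield
\[
h\ip AP+h\cH(X,P)\le U(t+h,[X'])-U(t,\mu)+o(h)\le\frac{\delta hM^2}{2\eps}+rh+\ip P\Xi+o(h).
\]
This is \eqref{subsol} with $K=M^2/(2\eps)$.

\step{Case $j>4L+1$.} Take $h$-moves from $(X,0)$ with defect at most $o(h)$. By \eqref{dist}, the Lipschitz bound, and \eqref{super} with $\Xi=0$,
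\[
-r+\cH(X,0)\le LM+L\eps j/\delta.
\]
Moreover $\eps\ip\xi P\le\frac\eps\delta(Lj-j^2)$, and $\cH(X,P)-\cH(X,0)\le C_H(1+L+j)(L+j)\le4C_Hj^2$. So the left-hand side of \eqref{subsol} is at most
\[
\Big(LM+4C_H-\frac\eps{2\delta}\Big)j^2,
\]
which is nonpositive for $\delta\le\delta_*:=\eps/(2LM+8C_H)$.

\subsubsection{Supersolution property}
The function $-U$ is $L$-Lipschitz and has the same stability property for the Hamiltonian $-H(x,-p,\mu)$. By the above, it is a subsolution for this Hamiltonian. Equivalently, $U$ is a supersolution of \eqref{HJ}. \qed

\section{Estimates and lemmata}\label{s:lem}

The first lemma controls the viscous term. Part (i) is \cite[Lemma 4.4]{CST}, without the local bounds on the density assumed there.

\begin{lem}\label{score}
Let $(X,Y)$ be an optimal pair with laws $\mu,\nu$, and let $\cI(\mu)<\infty$. Then:
\begin{itemize}
\item[(i)] $\ip{\nabla\log\mu(X)}{X-Y}\ge-d$;
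\item[(ii)] if $\cI(\nu)<\infty$, then $\ip{\nabla\log\mu(X)-\nabla\log\nu(Y)}{X-Y}\ge0$.
\end{itemize}
Now let $Y$ have any law $\nu$, and let $Y'=Y+\sigma Z$ with $\sigma>0$ and $Z$ independent of $Y$. Then:
\begin{itemize}
\item[(iii)] $\nabla\log\nu^\sigma(Y')=-\sigma^{-1}\E[Z\,|\,Y']$, so that $\cI(\nu^\sigma)<\infty$. If $\cI(\nu)<\infty$, this variable also equals $\E[\nabla\log\nu(Y)\,|\,Y']$.
\end{itemize}
\end{lem}
\begin{proof}
By Brenier's theorem, $Y=\nabla\varphi(X)$ for a lower semicontinuous convex function $\varphi$. The gradients $T_n$ of the Moreau envelopes of $\varphi$ are Lipschitz and monotone. They satisfy $|T_n|\le|\nabla\varphi|$ and $T_n\to\nabla\varphi$, $\mu$-a.e. By \eqref{ibp},
\[
\int\nabla\log\mu\cdot(x-T_n)\,d\mu=-d+\int\operatorname{div}T_n\,d\mu\ge-d,
\]
and (i) follows by dominated convergence. For (ii), add the inequalities (E2) at $\mu$ and at $\nu$. For (iii), differentiate the convolution defining $\nu^\sigma$, placing the derivative on either factor.
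\end{proof}

The second lemma shows that our test vectors are tangent.

\begin{lem}\label{tangent}
\emph{(i)} Let each $(X,N_i)$ be optimal, and let $c_i\ge0$ with $\sum c_i\|N_i\|<\infty$. Then $[X,\sum c_iN_i-cX]\in\Tan^K_{[X]}$ for every $c\in\R$.

\emph{(ii)} Let $(Y+\sigma Z,X)$ be optimal, with $\sigma>0$ and $Z$ independent of $Y$. Then $X$ is a function of $Y+\sigma Z$, and $(Y,\E[X|Y])$ is optimal.
\end{lem}
\begin{proof}
(i) The inequalities defining cyclical monotonicity are linear in the second variable. Hence $(X,(1-hc)X+h\sum c_iN_i)$ is optimal when $h>0$ and $hc\le1$.

(ii) By Brenier's theorem, $X=S(Y+\sigma Z)$, where $S$ is cyclically monotone on a set of full Lebesgue measure. Thus $\E[X|Y]=\bar S(Y)$ with $\bar S(y)=\E S(y+\sigma Z)$, and this expectation converges absolutely for $[Y]$-a.e.\ $y$. For such points $y_1,\dots,y_k$ and $y_{k+1}=y_1$, we have $\sum_jS(y_j+\sigma Z)\cdot(y_{j+1}-y_j)\le0$ almost surely. Taking expectations shows that $\bar S$ is cyclically monotone.
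\end{proof}

The next estimate is the only place where convexity is used.

\begin{lem}\label{jensen}
Suppose Assumptions \ref{B} hold. There are constants $C_0,c_q$, depending only on the data and with $c_2=0$, for which the following holds. Let $a\in\R$, $\sigma>0$, and let $(Y,Z,P)$ be a triple with $Z$ independent of $Y$. Then
\[
a\ip PZ+\cH(Y,\E[P|Y])-\cH(Y+\sigma Z,P)\le\Theta(|a|+C_0\sigma)+C_0(1+\|P\|)\sigma^\beta,
\]
where $\Theta(y):=\frac d{2\theta}y^2+c_qy^m$.
\end{lem}
\begin{proof}
Let $\bar P=\E[P|Y]$ and $\nu=[Y]$. We first show that
\begin{equation}\label{shift}
\cH(Y+\sigma Z,P)\ge\cH(Y,P)-C_0\sigma\,\E\big[|Z||P-\bar P|\big]-C_0(1+\|P\|)\sigma^\beta.
\end{equation}
If $\beta=1$, this follows from \eqref{Hlip}. If $\beta>1$, then \eqref{R2} and \eqref{R3} give
\begin{align*}
H(Y+\sigma Z,P,\nu^\sigma)\ge{}&H(Y,P,\nu)+\big\{H(Y+\sigma Z,\bar P,\nu)-H(Y,\bar P,\nu)\big\}\\
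&-C_R\sigma|Z||P-\bar P|-C_R(1+|P|)\sigma^\beta.
\end{align*}
The triples $(Y,\bar P,Z)$ and $(Y,\bar P,-Z)$ have the same law. By \eqref{R1}, the expectation of the term in braces is therefore at least $-C_R(1+\|P\|)\sigma^\beta\,\E|Z|^\beta$. This proves \eqref{shift}.

Next, Assumptions \ref{B}(a), applied at $p=\bar P$ conditionally on $Y$, give
\[
\cH(Y,P)\ge\cH(Y,\bar P)+\E\,\omega(|P-\bar P|).
\]
Moreover $\ip PZ=\ip{P-\bar P}Z$. With $y=|a|+C_0\sigma$, the left-hand side in the statement is thus at most
\[
\E\big[y|Z||P-\bar P|-\omega(|P-\bar P|)\big]+C_0(1+\|P\|)\sigma^\beta.
\]
Finally, $sr-\omega(r)\le s^2/(2\theta)$ if $q=2$ or $r\ge1$, and $sr-\omega(r)\le Cs^m$ if $r\le1$. Use this with $s=y|Z|$, and recall that $\E|Z|^2=d$.
\end{proof}

We use the Borwein--Preiss principle in the following form \cite[Theorem 2.5.2]{BZ}.

\begin{lem}\label{BP}
Let $(\mathsf X,\mathsf d)$ be a complete metric space and $\delta>0$. Let $\Phi:\mathsf X\to[-\infty,\infty)$ be upper semicontinuous, with finite supremum. Then there are points $\bar z$ and $(z_i)_{i\ge0}$ such that $\mathsf d(\bar z,z_i)\le1$, $\Phi(\bar z)\ge\sup\Phi-\delta$, and $\bar z$ maximizes $\Phi-\delta\sum_i2^{-i}\mathsf d^2(\cdot,z_i)$.
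\end{lem}

We can now prove the comparison estimate from which all our upper bounds follow. For $\sigma\ge0$ set
\[
\Gamma(\sigma):=\sup_{\nu\in\Pd}\big(\cG(\nu^\sigma)-\cG(\nu)\big)\le L_\cG\sqrt d\,\sigma.
\]

\begin{prop}\label{doubling}
Let $\eps_1,\eps_2\ge0$. Let $V_1\in\sC$ be a subsolution of \eqref{HJ} for $\eps=\eps_1$, and let $V_2\in\sC$ be a supersolution for $\eps=\eps_2$, with $V_1(T,\cdot)\le\cG\le V_2(T,\cdot)$. Let $\alpha>0$, and let $\lambda$ be given by \eqref{lambda}. Suppose that the functions $\sigma$ and $e$ on $[0,T]$ satisfy one of the following conditions.
\begin{itemize}
\item[(I)] $\sigma\equiv0$ and $e=d|\eps_1-\eps_2|\lambda$.
\item[(II)] $\sigma$ is positive and $C^1$, $e$ is continuous, and at each time
\[
\Big(\frac{\eps_1-\eps_2}\sigma-\sigma'\Big)\ip PZ+\cH(Y,\E[P|Y])-\cH(Y+\sigma Z,P)\le e+\frac{C_H}{2\lambda}\|P\|^2
\]
for all triples $(Y,Z,P)$ with $Z$ independent of $Y$.
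\end{itemize}
Then, for all $t\in[0,T]$ and $\mu,\nu\in\Pd$,
\begin{equation}\label{master}
V_1(t,\mu)-V_2(t,\nu)\le\frac{\lambda(t)}2W_2^2(\mu,\nu^{\sigma(t)})+\Gamma(\sigma(T))+\alpha\Big(\frac{L_\cG^2}2+C_H(T-t)\Big)+\int_t^Te(s)\,ds.
\end{equation}
\end{prop}

\begin{proof}
For $\eta>0$ define
\begin{gather*}
b(s):=\Gamma(\sigma(T))+\alpha\Big(\frac{L_\cG^2}2+C_H(T-s)\Big)+\int_s^Te+\eta(T-s),\\
\Psi(t,s,\mu,\nu):=V_1(t,\mu)-V_2(s,\nu)-\frac{\lambda(s)}2W_2^2(\mu,\nu^{\sigma(s)})-b(s).
\end{gather*}
The function $\Psi$ is uniformly continuous on bounded sets. By the Lipschitz bound on $\cG$, we have $\Psi(T,T,\cdot,\cdot)\le0$.

Suppose that \eqref{master} fails. By (E1), we can then fix $\eta>0$ and a point $(t_0,t_0,\mu_0,\nu_0)$ where $\Psi=:2c>0$ and $\cE(\mu_0),\cE(\nu_0)<\infty$.

\step{Step 1: Penalization.} Let $w(t)=1+T-t$. For $\rho,\tau\in(0,1]$ and $0<\delta\le\rho/(2\pi)$, set
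\[
\Phi:=\Psi-\frac{|t-s|^2}{2\tau}-\rho w(t)\cM(\mu)-\rho w(s)\cM(\nu)-\delta\cE(\mu)-\delta\cE(\nu).
\]
Throughout the proof, every term containing the entropy or $\nabla\log$ of the first measure is omitted if $\eps_1=0$. The same applies to the second measure if $\eps_2=0$.

By (E1), $\Phi$ is upper semicontinuous, and
\begin{equation}\label{coerc}
\Phi\le\Psi-\frac{|t-s|^2}{2\tau}-\frac\rho2\big(\cM(\mu)+\cM(\nu)\big).
\end{equation}
The growth condition in $\sC$ shows that $\Phi$ is bounded above. Apply Lemma \ref{BP} on $[0,T]^2\times\Pd^2$, with $\mathsf d^2$ the sum of the four squared distances. We obtain $\bar z=(\bar t,\bar s,\bar\mu,\bar\nu)$ and $z_i=(t_i,s_i,\mu_i,\nu_i)$.

If $\rho$ is small, then $\Phi(\bar z)\ge c$ for all admissible $\tau$ and $\delta$. By \eqref{coerc}, we then have $\Psi(\bar z)\ge c$ and
\[
\cM(\bar\mu)+\cM(\bar\nu)+|\bar t-\bar s|^2/\tau\le C_\rho,
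\]
with $C_\rho$ independent of $\tau$ and $\delta$. Since $\Psi(T,T,\cdot,\cdot)\le0$, uniform continuity lets us choose $\tau=\tau(\rho)$ such that $\bar t,\bar s<T$ for every admissible $\delta$.

Apart from the entropies, every term in the maximized function is locally Lipschitz in $\mu$ and in $\nu$. By (E2), $\cI(\bar\mu)<\infty$ if $\eps_1>0$, and $\cI(\bar\nu)<\infty$ if $\eps_2>0$.

\step{Step 2: The differentials.} From now on $\lambda,\sigma,\sigma',e$ are evaluated at $\bar s$. Let $[Y]=\bar\nu$, let $Z$ be independent of $Y$, and set $Y'=Y+\sigma Z$. Choose $X,X_i,Y_i$ with laws $\bar\mu,\mu_i,\nu_i$ such that $(X,Y')$, $(X,X_i)$ and $(Y,Y_i)$ are optimal. Set $P=\lambda(X-Y')$. Let $\bar P=P$ in case (I), and $\bar P=\E[P|Y]$ in case (II). Define
\begin{align*}
P_1&=P+2\rho w(\bar t)X+2\delta\sum_i2^{-i}(X-X_i),\\
P_2&=\bar P-2\rho w(\bar s)Y-2\delta\sum_i2^{-i}(Y-Y_i),\\
r_1&=\frac{\bar t-\bar s}\tau-\rho\|X\|^2+2\delta\sum_i2^{-i}(\bar t-t_i),\\
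r_2&=\frac{\bar t-\bar s}\tau+\rho\|Y\|^2+\frac{6C_H}\lambda\|P\|^2+\sigma'\ip PZ+\alpha C_H+e+\eta-2\delta\sum_i2^{-i}(\bar s-s_i).
\end{align*}
We claim that
\[
(r_1,P_1)\in\partial^+(V_1-\delta\cE)(\bar t,\bar\mu),\qquad(r_2,P_2)\in\partial^-(V_2+\delta\cE)(\bar s,\bar\nu).
\]
By Lemma \ref{tangent}, the laws $[X,-P_1]$ and $[Y,P_2]$ are tangent.

Given a coupling $(X,P_1,\Xi)$, glue it to the variables above. Then
\[
W_2([X+\Xi],\bar\nu^\sigma)\le\|X+\Xi-Y'\|,\qquad W_2([X+\Xi],\mu_i)\le\|X+\Xi-X_i\|,
\]
with equality for $\Xi=0$. Using the maximality of $\bar z$ in $(t,\mu)$ and expanding the squares gives the first claim. In case (I), the second claim follows in the same way.

In case (II), $X=S(Y')$ for a map $S$, by Lemma \ref{tangent}(ii), and $P_2$ is a function of $(Y,(Y_i))$. Given a coupling $(Y,P_2,\Xi)$, glue it to the $Y_i$. Then take a new $Z$, independent of $(Y,(Y_i),\Xi)$, and define $Y'$, $X=S(Y')$ and $P$ from it. This preserves the law of $(Y,Z,P)$ and ensures that $\ip P\Xi=\ip{\bar P}\Xi$. Consequently
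\begin{align*}
\frac{\lambda(s)}2W_2^2\big(\bar\mu,[Y+\Xi]^{\sigma(s)}\big)&\le\frac{\lambda(s)}2\big\|X-Y'-\Xi-(\sigma(s)-\sigma)Z\big\|^2\\
&=\frac\lambda2W_2^2(\bar\mu,\bar\nu^\sigma)-\ip{\bar P}\Xi-(s-\bar s)\Big(\frac{6C_H}\lambda\|P\|^2+\sigma'\ip PZ\Big)\\
&\qquad+o(|s-\bar s|+\|\Xi\|).
\end{align*}
The other terms are expanded as before, and the second claim follows.

\step{Step 3: The viscosity inequalities.} Let $K$ be the larger of the constants in Definition \ref{sol} for $V_1$ and $V_2$, or $K=0$ if $\eps_1=\eps_2=0$. Take $\delta$ below the corresponding thresholds $\delta_*$. Subtracting the two viscosity inequalities gives
\[
r_2-r_1\le\eps_2\ip{\nabla\log\bar\nu(Y)}{P_2}-\eps_1\ip{\nabla\log\bar\mu(X)}{P_1}+\cH(Y,P_2)-\cH(X,P_1)+2K\delta.
\]
Below, $C$ denotes constants independent of $\rho,\tau,\delta$. Put
\[
D_1=\ip{\nabla\log\bar\mu(X)}P,\qquad D_2=\ip{\nabla\log\bar\nu(Y)}P=\ip{\nabla\log\bar\nu(Y)}{\bar P}.
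\]
Apply Lemma \ref{score}(i) to $(X,0)$, $(X,X_i)$, $(Y,0)$ and $(Y,Y_i)$. Since $\delta\le\rho$, we get
\[
\eps_2\ip{\nabla\log\bar\nu(Y)}{P_2}-\eps_1\ip{\nabla\log\bar\mu(X)}{P_1}\le\eps_2D_2-\eps_1D_1+C\rho.
\]
Next, $\|P_1-P\|+\|P_2-\bar P\|\le C\rho(1+\|X\|+\|Y\|)$. By \eqref{Hlip} and Young's inequality, for small $\rho$,
\[
|\cH(X,P_1)-\cH(X,P)|+|\cH(Y,P_2)-\cH(Y,\bar P)|\le\rho(\|X\|^2+\|Y\|^2)+C\rho(1+\|P\|^2).
\]
Finally, since $1/\lambda\le\alpha$,
\[
\cH(Y',P)-\cH(X,P)\le2C_H(1+2\|P\|)\frac{\|P\|}\lambda\le\alpha C_H+\frac{5C_H}\lambda\|P\|^2.
\]
Inserting these three bounds and the values of $r_1,r_2$, we obtain
\begin{equation}\label{sum}
\eta+e+\frac{C_H}\lambda\|P\|^2\le\mathcal R+C\rho(1+\|P\|^2)+2K\delta,
\end{equation}
where
\[
\mathcal R:=\eps_2D_2-\eps_1D_1-\sigma'\ip PZ+\cH(Y,\bar P)-\cH(Y',P).
\]

\step{Step 4: The viscous term.} In case (I), $\mathcal R=\eps_2D_2-\eps_1D_1$. By Lemma \ref{score}(i) and (ii), we have $D_1\ge-d\lambda$, $D_2\le d\lambda$ and $D_2\le D_1$, whenever these quantities are present. Hence $\mathcal R\le d|\eps_1-\eps_2|\lambda=e$.

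In case (II), $P$ is a function of $Y'$. If $\eps_1>0$, Lemma \ref{score}(ii) and (iii) give
\[
D_1\ge\ip{\nabla\log\bar\nu^\sigma(Y')}P=-\ip PZ/\sigma.
\]
If $\eps_2>0$, Lemma \ref{score}(iii) gives $D_2=-\ip PZ/\sigma$. Therefore $\eps_2D_2-\eps_1D_1\le(\eps_1-\eps_2)\ip PZ/\sigma$, and hypothesis (II) yields $\mathcal R\le e+\frac{C_H}{2\lambda}\|P\|^2$.

\step{Step 5: Conclusion.} In both cases, \eqref{sum} implies
\[
\eta+\frac{C_H}{2\lambda(0)}\|P\|^2\le C\rho(1+\|P\|^2)+2K\delta.
\]
Choose first $\rho$ small, then $\tau=\tau(\rho)$, and finally $\delta$ small. This gives a contradiction.
\end{proof}

\section{The vanishing viscosity limit}\label{s:vv}

\subsection{General Hamiltonians}

\begin{thm}\label{T1}
Suppose Assumptions \ref{A} hold. For every $\eps\ge0$, equation \eqref{HJ} has a unique viscosity solution $U^\eps\in\sC$ with $U^\eps(T,\cdot)=\cG$. It lies above every subsolution $V\in\sC$ with $V(T,\cdot)\le\cG$, and below every supersolution $V\in\sC$ with $V(T,\cdot)\ge\cG$. Moreover, $U^\eps(t,\cdot)$ is $L(t)$-Lipschitz for $W_2$, and for all $\eps_1,\eps_2\ge0$,
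\[
|U^{\eps_1}(t,\mu)-U^{\eps_2}(t,\mu)|\le L(t)\sqrt{2d|\eps_1-\eps_2|(T-t)}.
\]
\end{thm}
\begin{proof}
Existence is Proposition \ref{existence}. In case (I) of Proposition \ref{doubling}, we have $\Gamma(0)=0$ and $\int_t^T\lambda\le(T-t)\lambda(t)$. Minimizing the resulting bound over $\alpha$ gives
\[
V_1(t,\mu)-V_2(t,\nu)\le L(t)\big(W_2^2(\mu,\nu)+2d|\eps_1-\eps_2|(T-t)\big)^{1/2}.
\]
This inequality contains all the remaining assertions.
\end{proof}

\subsection{Convex Hamiltonians}

\begin{thm}\label{T2}
Suppose Assumptions \ref{A} and \ref{B} hold, with $1\le\beta\le m$. There is $C$, depending only on $d,T,L_\cG,C_H,C_R,\theta,q,\beta$, such that for all $\eps\in(0,1]$,
\[
\sup_{(t,\mu)\in[0,T]\times\Pd}|U^\eps(t,\mu)-U^0(t,\mu)|\le\frac d\theta\,\eps\log\frac1\eps+C\eps^{\frac{m\beta}{m+\beta}}.
\]
\end{thm}
\begin{proof}
Let $(\eps_1,\eps_2)$ be either $(\eps,0)$ or $(0,\eps)$, and fix $t<T$.

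\step{Step 1: A bound for every smoothing scale.} Let $\sigma:[0,T]\to(0,\infty)$ be $C^1$. Set
\[
a=\frac{\eps_1-\eps_2}\sigma-\sigma',\qquad\alpha=(\max\sigma)^\beta.
\]
Since $\lambda\alpha\le e^{12C_HT}$, Young's inequality gives
\[
C_0(1+\|P\|)\sigma^\beta\le C\alpha+\frac{C_H}{2\lambda}\|P\|^2.
\]
By Lemma \ref{jensen}, hypothesis (II) of Proposition \ref{doubling} holds with $e=\Theta(|a|+C_0\sigma)+C\alpha$. Take $\mu=\nu^{\sigma(t)}$ in \eqref{master} and use the Lipschitz bound on $U^{\eps_1}$. We find
\begin{equation}\label{anysigma}
U^{\eps_1}(t,\nu)-U^{\eps_2}(t,\nu)\le C\sigma(t)+\Gamma(\sigma(T))+C(\max\sigma)^\beta+\int_t^T\Theta(|a|+C_0\sigma)\,ds.
\end{equation}
This remains true for every positive Lipschitz function $\sigma$ on $[t,T]$. Indeed, we can extend $\sigma$ by constants, mollify it, and pass to the limit by dominated convergence.

\step{Step 2: Choice of the scale.} Let $\ell:=\eps^{m/(m+\beta)}$. Since $\beta\le m$,
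\begin{equation}\label{ell}
\eps\le\ell\le\sqrt\eps,\qquad(\eps/\ell)^m=\ell^\beta=\eps^{\frac{m\beta}{m+\beta}}\ge\eps.
\end{equation}
For $s\in[t,T]$ define
\[
\sigma(s)^2:=\min\big\{\eps^2+2\eps(s-t),\ \ell^2,\ \eps^2+2\eps(T-s)\big\}.
\]
Then $\sigma(t)=\sigma(T)=\eps$ and $\sigma\le\ell$. So the first three terms on the right of \eqref{anysigma} are at most $C\ell^\beta$.

The interval $[t,T]$ splits into three parts, some possibly empty, on which $\sigma\sigma'$ equals $\eps$, $0$ and $-\eps$. On the middle part, $|a|=\eps/\ell$. On one of the outer parts, $a=0$. On the other, $|a|=2\eps/\sigma$ and $ds=\sigma|d\sigma|/\eps$.

\step{Step 3: Conclusion.} Using \eqref{ell} and $m\le2$,
\[
\int_t^Ta^2\,ds\le4\eps\int_\eps^\ell\frac{d\sigma}\sigma+T(\eps/\ell)^2\le2\eps\log\frac1\eps+T\ell^\beta.
\]
Moreover, $|a|\sigma\le2\eps\le2\ell^\beta$ and $\sigma^2\le\sigma^m\le\ell^\beta$. If $q>2$, then $m<2$, and
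\[
\int_t^T|a|^m\,ds\le2^m\eps^{m-1}\int_0^\ell\sigma^{1-m}d\sigma+T(\eps/\ell)^m\le C\Big(\frac{\ell^2}\eps+1\Big)(\eps/\ell)^m\le C\ell^\beta.
\]
Since $c_2=0$, in all cases the integral in \eqref{anysigma} is at most $\frac d\theta\eps\log\frac1\eps+C\ell^\beta$. The two choices of $(\eps_1,\eps_2)$ give the two sides of the estimate.
\end{proof}

\begin{rmk}
The proof uses only that $|\eps_1-\eps_2|=\eps$. So the same bound holds for $|U^{\eps_1}-U^{\eps_2}|$ whenever $|\eps_1-\eps_2|=\eps\le1$.
\end{rmk}

For semiconcave terminal data, the logarithm disappears on one side. A bound of this kind is proved in \cite[Proposition 5.5]{CST} when $U^\eps$ is classical and satisfies a one-sided second-order estimate. Here the hypotheses concern only the data.

\begin{prop}
Suppose Assumptions \ref{A} and \ref{B} hold with $q=\beta=2$, and that $\cG(\nu^\sigma)\le\cG(\nu)+\Lambda\sigma^2$ for some $\Lambda$ and all $\nu,\sigma$. Then $U^\eps-U^0\le C\eps$ for $\eps\in(0,1]$.
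\end{prop}
\begin{proof}
Use \eqref{anysigma} with $(\eps_1,\eps_2)=(\eps,0)$ and $\sigma(s)^2=\eps^2+2\eps(s-t)$. For this choice $a=0$.
\end{proof}

\section{Optimality of the rates}\label{s:opt}

We first check that classical barriers can be compared with $U^\eps$.

\begin{lem}\label{classical}
Let $\eps>0$, and let $V\in\sC$ be $L'$-Lipschitz in $\mu$. Suppose that, whenever $t<T$ and $\cI(\mu)<\infty$, the derivative $\partial_tV(t,\mu)$ exists and there is $k\in\Tan^M_\mu$ such that
\begin{gather*}
\tfrac d{dh}\big|_{h=0}V(t,[X+h\nabla\phi(X)])=\ip{k(X)}{\nabla\phi(X)}\qquad\text{for all }\phi\in C_c^\infty,\\
-\partial_tV(t,\mu)+\eps\ip{\nabla\log\mu(X)}{k(X)}+\cH(X,k(X))\le0\quad(\text{resp.\ }\ge0),
\end{gather*}
where $[X]=\mu$. Then $V$ is a subsolution (resp.\ supersolution) of \eqref{HJ}.
\end{lem}
\begin{proof}
By symmetry, we treat only subsolutions. Let $(r,P)\in\partial^+(V-\delta\cE)(t,\mu)$. Then $r\ge\partial_tV(t,\mu)$. By Lemma \ref{gradbound}, $P=k(X)-\delta\nabla\log\mu(X)$ and $\|k(X)\|\le L'$. With $I=\cI(\mu)$, the left-hand side of \eqref{subsol} is at most
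\[
-\eps\delta I+C_H\big(1+2L'+\delta\sqrt I\big)\delta\sqrt I.
\]
For $\delta\le\eps/(2C_H)$, this is at most $\delta C_H^2(1+2L')^2/(2\eps)$.
\end{proof}

Suppose now that $H=H(x,p)$ and $\cG(\mu)=\int g\,d\mu$. We call $u$ a \emph{lower barrier} if it is bounded, continuous and uniformly Lipschitz in $x$, if it is $C^{1,2}$ for $t<T$ with derivatives bounded on each $[0,T']\times\R^d$, $T'<T$, and if
\[
-\partial_tu-\eps\Delta u+H(x,\nabla u)\le0,\qquad u(T,\cdot)\le g.
\]
\emph{Upper barriers} satisfy the opposite inequalities. By \eqref{ibp}, Lemma \ref{classical} applies to $V=\int u(t,x)\,d\mu(x)$ with $k=\nabla u(t,\cdot)$. By Theorem \ref{T1}, $U^\eps(t,\delta_x)$ therefore lies above every lower barrier and below every upper barrier. In particular, Theorem \ref{T2} also applies to finite-dimensional equations that have classical solutions with this regularity.

\begin{thm}\label{T3}
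Set $E(\eps):=U^\eps(0,\delta_0)-U^0(0,\delta_0)$.
\begin{itemize}
\item[(i)] For $H=0$ and $\cG=W_2(\cdot,\delta_0)$, we have $E(\eps)=\sqrt{2d\eps T}$.
\item[(ii)] Let $q\ge2$ and $1\le\beta\le m$, with $(m,\beta)\ne(2,2)$. There are data satisfying Assumptions \ref{A} and \ref{B} with these exponents, and $c>0$, such that $|E(\eps)|\ge c\,\eps^{\frac{m\beta}{m+\beta}}$ for all small $\eps$.
\item[(iii)] For $H=\frac\theta2|p|^2$ and either sign, there is $\cG$ such that $E(\eps)=\pm\frac d\theta\eps\log\frac1\eps+O(\eps)$.
\end{itemize}
In \emph{(ii)} and \emph{(iii)}, $\cG$ is bounded and $W_1$-Lipschitz.
\end{thm}

In (i), $L_\cG=1$ and $C_H$ can be taken arbitrarily small, so the constant in Theorem \ref{T1} is attained in the limit $C_H\to0$. This example also shows that convexity alone does not improve the rate $\sqrt\eps$.

\begin{proof}
We use repeatedly that $U^\eps\to U^0$, by Theorem \ref{T1}.

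\step{Proof of (i).} The function $V=(\cM(\mu)+2d\eps(T-t))^{1/2}$ satisfies the hypotheses of Lemma \ref{classical} with equality, for $k(x)=x/V$. Hence $U^\eps=V$.

\step{Proof of (ii).} Let $H_q(p)=\int_0^{|p|}(|p|-r)\min(1,r)^{q-2}dr$. Then
\[
0\le H_q(p)\le|p|^q,\qquad\frac{\min(1,|p|)^{q-2}}{q-1}\,I\le D^2H_q(p)\le I.
\]
For $k\neq0$, the set of $s$ with $|p+sk|<|k|/8$ has measure at most $1/4$. So Taylor's formula shows that $H_q$ satisfies Assumptions \ref{B}(a) for some $\theta>0$.

\step{The case $\beta<m$.} Take $\cG=0$ and $H=H_q(p)-f(x)$, with $f(x)=\min(|x|^\beta,1)$. The function $f$ is Lipschitz. It satisfies $f(x+z)+f(x-z)-2f(x)\le2|z|^\beta$, because both $|x|^\beta$ and $1$ do. So Assumptions \ref{A} and \ref{B} hold.

Since $H_q\ge0$, the function $\int_0^{T-t}\E f(x+\sqrt{2\eps s}\,Z)\,ds$ is an upper barrier. Letting $\eps\to0$ gives $U^0(0,\delta_0)\le0$.

Let $\psi(y)=-e^{-|y|^2/4}$, so that $\Delta\psi\ge c_0:=\frac14e^{-1/4}$ on the unit ball. With $\ell$ as in \eqref{ell} and $\kappa>0$, set
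\[
u(t,x)=\kappa\ell^\beta\Big(\frac{c_0}2(T-t)+\frac{\ell^2}\eps\,\psi(x/\ell)\Big).
\]
By \eqref{ell}, $(\ell^{\beta+1}/\eps)^q=\ell^\beta$. Hence
\[
-\partial_tu-\eps\Delta u+H_q(\nabla u)\le\ell^\beta\Big(\frac{\kappa c_0}2-\kappa\Delta\psi(x/\ell)+\kappa^q|\nabla\psi(x/\ell)|^q\Big).
\]
Fix $\kappa$ small, independently of $\eps$. Then the right-hand side is nonpositive for $|x|\le\ell$, and it is at most $\ell^\beta\le f(x)$ for $|x|\ge\ell$. So $u$ is a lower barrier, and
\[
E(\eps)\ge\kappa\ell^\beta\big(c_0T/2-\ell^2/\eps\big).
\]
Since $\beta<m$, we have $\ell^2/\eps\to0$, and the claim follows.

\step{The case $\beta=m<2$.} Let $\chi$ be nondecreasing and smooth on $(0,\infty)$, equal to $r^m$ on $[0,1]$ and constant on $[2,\infty)$. Since $(m-1)q=m$, we have $(\chi')^q\le C_\chi\chi$ for some $C_\chi$. Take $H=H_q$ and $g(x)=-\kappa\chi(|x|)$, where $\kappa>0$ satisfies $\kappa^q(1+T)^qC_\chi\le\kappa$.

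For $\eta\in(0,1)$ and $C_\eta$ large, independent of $\eps$, the function
\[
-\kappa(1+T-t)\,\chi\big(\sqrt{|x|^2+\eta^2}\big)-C_\eta\eps(T-t)
\]
is a lower barrier. Letting $\eps\to0$ and then $\eta\to0$ gives $U^0(0,\delta_0)\ge0$. On the other hand, $\E g(x+\sqrt{2\eps(T-t)}\,Z)$ is an upper barrier. Therefore
\[
E(\eps)\le-\kappa\,\E\chi\big(\sqrt{2\eps T}\,|Z|\big)\le-c\,\eps^{m/2}.
\]

\step{Proof of (iii).} For bounded Lipschitz $g$, the Cole--Hopf formula gives a function that is both a lower and an upper barrier. Hence $U^\eps(0,\delta_0)=-\frac{2\eps}\theta\log J_\eps$, where
\[
J_\eps=(4\pi\eps T)^{-d/2}\int_{\R^d}\exp\Big(-\frac{\theta g(y)}{2\eps}-\frac{|y|^2}{4\eps T}\Big)dy.
\]
For $g(y)=\min(|y|,1)$, the integral is comparable to $\eps^d$, so $J_\eps\asymp\eps^{d/2}$. For $g(y)=-\min(|y|^2,1)/(2\theta T)$, the integrand equals $\exp(-(|y|^2-1)_+/(4\eps T))$, so $J_\eps\asymp\eps^{-d/2}$. In both cases $U^0(0,\delta_0)=\lim_{\eps\to0}U^\eps(0,\delta_0)=0$, and (iii) follows.
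\end{proof}

\begin{rmk}
In the case $\beta=m<2$, the Hamiltonian is independent of $(x,\mu)$ and $g$ is semiconcave. So the exponent $m/2=q/(2(q-1))$ cannot be improved by further regularity of $H$ in $(x,\mu)$, nor by semiconcavity of the terminal datum. This is the superquadratic regime studied on the torus in \cite{CG}.
\end{rmk}

\begin{rmk}
We have not determined the best constants in front of the power rates of Theorem \ref{T2}, nor whether each of them is attained with both signs. As in \cite[Theorem 5.1]{CST}, the diffusion matrix is $\eps I$ and there is no common noise.
\end{rmk}

\end{document}
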